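\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Sharp decay of correlations for critical intermittency]{A short proof of sharp decay of correlations for critically intermittent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalle and Zeegers found a phase transition, and polynomial upper and lower bounds on correlations, for a family of random interval maps with a superattracting fixed point. We give a short, self-contained proof of their four main theorems. It rests on one recursive inequality for a coupling of densities, and uses neither Young towers nor operator renewal theory. The proof also gives the exact decay exponent and removes the restrictions on the parameters in the lower bound.
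\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

An intermittent dynamical system moves back and forth between chaotic bursts and long quiet phases. The phenomenon was described by Pomeau and Manneville \cite{PM}, and its standard models are interval maps with a neutral fixed point, such as those of \cite{LSV}. Their correlations decay polynomially. Upper bounds are usually obtained from the towers of Young \cite{Y99}, and lower bounds from the operator renewal theory of Sarig \cite{S02} and Gou\"ezel \cite{G04}. For random compositions of such maps see \cite{BBD}.

\medskip
In a random system, quiet phases can occur without a neutral fixed point. It is enough that some maps share a superattracting fixed point which the other maps send to a repelling one. This mechanism, called \emph{critical intermittency}, was studied in \cite{AGH,HKRVZ}. Kalle and Zeegers \cite{KZ} proved polynomial mixing rates for a family of such systems. They construct a Young tower, control its distortion with the Koebe Principle, and apply the theorems of \cite{Y99} and \cite{G04}. The purpose of this article is to reach their conclusions by a direct argument.

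\medskip
The systems of \cite{KZ} are as follows. Let $\Sigma$ be a finite set, split into non-empty sets $\Sigma_G$ and $\Sigma_B$ of \emph{good} and \emph{bad} letters. Fix numbers $r_g\ge1$ for $g\in\Sigma_G$ and $\ell_b>1$ for $b\in\Sigma_B$. Define maps $T_j:[0,1]\to[0,1]$, $j\in\Sigma$, by
\begin{equation}\label{q:maps}
\begin{aligned}
1-T_g(x)&=(1-2x)^{r_g}, && x\in[0,\tfrac12),\ g\in\Sigma_G,\\
1-2T_b(x)&=(1-2x)^{\ell_b}, && x\in[0,\tfrac12),\ b\in\Sigma_B,\\
1-T_j(x)&=2(1-x), && x\in[\tfrac12,1],\ j\in\Sigma.
\end{aligned}
\end{equation}
The random map is the skew product
\[
F(\omega,x)=(\sigma\omega,T_{\omega_1}(x))\quad\text{on}\quad X=\Sigma^{\mathbb N}\times[0,1],
\]
with $\sigma$ the left shift. Let $(p_j)_{j\in\Sigma}$ be a strictly positive probability vector, $\mathbb P$ its Bernoulli measure and $\lambda$ Lebesgue measure. A measure $\mu\ll\lambda$ on $[0,1]$ is \emph{absolutely continuous stationary (acs)} if $\mu(A)=\sum_jp_j\mu(T_j^{-1}A)$ for all Borel sets $A$. Then $\mathbb P\times\mu$ is $F$-invariant.

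\medskip
The first two theorems describe a phase transition in the parameter $\theta=\sum_{b\in\Sigma_B}p_b\ell_b$. They are Theorems 1.1 and 1.2 of \cite{KZ}.

\begin{theorem}\label{t:none}
For $\theta\ge1$ there is no acs probability measure.
\end{theorem}

\begin{theorem}\label{t:acs}
For $\theta<1$ there is exactly one acs probability measure $\mu$. Its density is bounded away from zero, and $\nu=\mathbb P\times\mu$ is mixing for $F$.
\end{theorem}

The other two theorems concern the correlations
\[
Cor_n(f,h)=\int f\circ F^n\cdot h\,d\nu-\int f\,d\nu\int h\,d\nu .
\]
Give $X$ the metric $d((\omega,x),(\omega',x'))=2^{-\min\{i\,:\,\omega_i\ne\omega_i'\}}+|x-x'|$. Let $\cH_\alpha$ be the space of $\alpha$-H\"older functions on $X$, and put $\cH=\bigcup_{0<\alpha<1}\cH_\alpha$. Let $\beta>0$ be the unique solution of
\begin{equation}\label{q:beta}
\sum_{b\in\Sigma_B}p_b\,\ell_b^{\,\beta}=1 .
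\end{equation}
The left hand side is strictly increasing in $\beta$, so $\theta<1$ if and only if $\beta>1$.

\begin{theorem}\label{t:upper}
Let $\theta<1$, $f\in L^\infty(\nu)$ and $h\in\cH$. Then $|Cor_n(f,h)|=O(n^{1-\beta})$.
\end{theorem}

\begin{theorem}\label{t:lower}
Let $\theta<1$. Suppose that $f\in L^\infty(\nu)$ and $h\in\cH$ vanish outside $\Sigma^{\mathbb N}\times(\frac12,a)$ for some $a\in(\frac12,1)$, and that $\int f\,d\nu\int h\,d\nu\ne0$. Then there is a $C>0$ such that $|Cor_n(f,h)|\ge Cn^{1-\beta}$ for all large $n$.
\end{theorem}

To compare these with \cite{KZ}, put $\ell_{\max}=\max_b\ell_b$, $\pi_b=\sum_{j\in\Sigma_B:\,\ell_j\ge\ell_b}p_j$ and
\[
\gamma_1=\frac{\log\theta}{\log\ell_{\max}},\qquad \gamma_2=1+\max_{b\in\Sigma_B}\frac{\log\pi_b}{\log\ell_b}.
\]
Theorem 1.3 of \cite{KZ} is the bound $O(n^\gamma)$ for every $\gamma\in(\gamma_1,0)$. Theorem 1.4 of \cite{KZ} is the bound $\Omega(n^{\gamma_2})$, for $a=\frac34$ and under further conditions on $\gamma_1$ and $\gamma_2$. When $\beta>1$, equation \eqref{q:beta} gives $\pi_b\ell_b^{\,\beta}\le1\le\theta\,\ell_{\max}^{\,\beta-1}$ for each $b\in\Sigma_B$. Taking logarithms,
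\[
\gamma_2\le1-\beta\le\gamma_1 .
\]
So Theorems \ref{t:upper} and \ref{t:lower} contain both results, and they close the gap between them.

\medskip
Two things make the proof short. First, we stop an orbit when it is sent into $(0,\frac12)$ by a good map or by the right branch. The inverse branches are then explicit power functions, and expansion and distortion can be read off from a formula. Second, one estimate on loss of memory, Proposition \ref{p:memory}, gives the acs measure, mixing and both bounds on correlations. We prove it from a single recursive inequality for the mass that has not yet been coupled.

\medskip
Several ingredients come from earlier work. Coupling for non-uniformly expanding maps goes back to Young \cite{Y99}. The form used here, in which a constant is subtracted from a log-H\"older density, follows Korepanov, Kosloff and Melbourne \cite{KKM}. The closest work on the method is by Korepanov and Lepp\"anen \cite{KL}. Our regular functions are the densities of their regular measures, and the statement of Proposition \ref{p:memory} is a version of their theorem on memory loss, which also covers non-stationary dynamics. Earlier forms are due to Lindvall \cite{L79} for renewal processes and to Gou\"ezel \cite{G04}. What we offer for that proposition is a short proof. Its final induction is of a standard kind, see e.g.\ \cite[Lemma A.1]{KW}. The expansion \eqref{q:asymp} behind Theorem \ref{t:lower} has the form found in \cite{S02,G04}, and Vaienti and Zhang \cite{VZ} approach such expansions by coupling and renewal theory. Equation \eqref{q:beta} is the Cram\'er condition familiar from products of random variables \cite{Gol}. None of these results is used in our proofs.

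\medskip
Section \ref{sec2} fixes the notation. In Section \ref{sec3} we describe the induced system, prove Theorem \ref{t:none} and estimate the inducing time. Section \ref{sec4} contains the coupling and the proofs of Theorems \ref{t:acs}, \ref{t:upper} and \ref{t:lower}. Section \ref{sec5} collects some remarks.

\section{Preliminaries}\label{sec2}

\subsection{Words and sequences}
For a finite word $\mathbf w=w_1\cdots w_n$ over $\Sigma$ we write $|\mathbf w|=n$ and $p_{\mathbf w}=\prod_ip_{w_i}$. The cylinder $[\mathbf w]$ is the set of sequences that begin with $\mathbf w$. For a word $\mathbf b$ of bad letters we put $\ell_{\mathbf b}=\prod_i\ell_{b_i}$, with $\ell_{\mathbf b}=1$ if $\mathbf b$ is empty. Finally, $\ell_{\min}=\min_b\ell_b>1$.

We write $x\lesssim y$ if $x\le Cy$, and $x\asymp y$ if $x\lesssim y\lesssim x$. The constant $C$ may depend on the system, on the observables and on the parameters $\alpha$ and $K$ below, but never on a time index.

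\subsection{The Perron-Frobenius operator}
Put $m=\mathbb P\times\lambda$. Integrals without a named measure are taken with respect to $m$, and $\|\cdot\|$ is the norm of $L^1(m)$. The Perron-Frobenius operator of $F$ is
\[
\cL\phi(\omega,x)=\sum_{j\in\Sigma}p_j\sum_{y\in T_j^{-1}\{x\}}\frac{\phi(j\omega,y)}{DT_j(y)} .
\]
It is positive, and $\int f\cdot\cL\phi=\int f\circ F\cdot\phi$ for bounded $f$. Hence it preserves integrals and does not increase $\|\cdot\|$. It maps functions of $x$ alone to functions of $x$ alone. A probability density of this kind is fixed by $\cL$ exactly when it is the density of an acs measure.

\section{Inducing the random map on $(0,\frac12)$}\label{sec3}

\subsection{The induced system and the case $\theta\ge1$}
Let $Z=\Sigma^{\mathbb N}\times(0,\frac12)$ and
\[
E=\big\{(\omega,x)\in F^{-1}Z\,:\,x\ge\tfrac12\ \text{ or }\ \omega_1\in\Sigma_G\big\}.
\]
Thus $E$ consists of the points that are sent into $Z$ by a branch other than the left branch of a bad map. The \emph{entry time} of $z\in X$ is
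\[
\tau(z)=\inf\{n\ge1\,:\,F^{n-1}(z)\in E\}.
\]

\begin{lemma}\label{l:partition}
Up to an $m$-null set, $X$ has a countable partition $\cP$ into sets of the form $P=[\mathbf w]\times\psi((0,\frac12))$ with the following properties.
\begin{itemize}
\item[(i)] On $P$ the entry time equals $\tau_P=|\mathbf w|$, and $F^{\tau_P}:P\to Z$ is a bijection with inverse $\Psi_P(\omega,x)=(\mathbf w\omega,\psi(x))$.
\item[(ii)] On $(0,\frac12)$ we have $0<D\psi\le\frac12$ and $|D\log D\psi|\le2$. In particular, $\Psi_P$ contracts $d$ by a factor of at least $2$.
\item[(iii)] If $\tau_P\ge2$, then $F(P)\in\cP$.
\end{itemize}
\end{lemma}

\begin{proof}
We follow orbits using \eqref{q:maps}. If $2^{-j-1}<1-x<2^{-j}$ with $j\ge1$, then the orbit enters $Z$ after $j$ applications of the right branch. This gives one element of $\cP$ for each word $\mathbf w$ of length $j$, with
\[
\psi(x)=1-2^{-j}(1-x).
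\]
Now let $0<x<\frac12$. Almost every $\omega$ begins with a possibly empty word $\mathbf b$ of bad letters, followed by a good letter $g$. Put $\Lambda=\ell_{\mathbf b}r_g\ge1$. After these letters the distance from the orbit to $1$ is $(1-2x)^\Lambda$. If this lies in $(2^{-j-1},2^{-j})$ with $j\ge0$, then the entry takes $j$ further steps. This gives one element of $\cP$ for each word $\mathbf w=\mathbf bg\mathbf v$, where $\mathbf v$ is any word of length $j$, with
\[
\psi(x)=\tfrac12-\tfrac12\big(2^{-j}(1-x)\big)^{1/\Lambda}.
\]
These sets are disjoint, cover almost all of $X$ and satisfy (i). Applying $F$ deletes the first letter of $\mathbf w$ and gives (iii). For the first kind of element (ii) is clear. For the second kind, since $1-x>\frac12$ and $1-1/\Lambda\le\log\Lambda$,
\[
D\psi(x)=\frac{2^{-j/\Lambda}(1-x)^{1/\Lambda-1}}{2\Lambda}\le\frac{2^{1-1/\Lambda}}{2\Lambda}\le\frac12,
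\qquad
D\log D\psi(x)=\frac{1-1/\Lambda}{1-x}\in[0,2].\qedhere
\]
\end{proof}

In particular, $\tau<\infty$ almost everywhere. Hence the sets $F^{-n}E$, $n\ge0$, cover almost all of $X$, and so do the sets $F^{-n}Z$. It follows that
\begin{equation}\label{q:positive}
\text{every $F$-invariant probability measure $\ll m$ gives positive mass to $E$ and to $Z$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:none}]
Let $\mu$ be an acs probability measure. We show that $\theta<1$. For $t\ge0$ put
\[
H(t)=\mu\big((\tfrac12-2^{-t-1},\tfrac12)\big),\qquad V(t)=\mu\big((1-2^{-t},1)\big).
\]
These functions are continuous, and $H(0)>0$ by \eqref{q:positive}. Fix $g\in\Sigma_G$. Stationarity and \eqref{q:maps} give
\[
V(t)\ge V(t+1)+p_gH(t/r_g),\qquad H(t)\ge\sum_{b\in\Sigma_B}p_bH(t/\ell_b).
\]
By the first inequality, $p_g\int_0^TH(t/r_g)\,dt\le\int_0^1V(t)\,dt\le1$ for all $T$. So $I=\int_0^\infty H(t)\,dt$ is finite and positive. The second inequality is strict at $t=0$, because $\sum_bp_b<1$, and hence it is strict near $0$. Integrating it gives $I>\theta I$.
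\end{proof}

\subsection{Estimates on the entry time}
Let $\chi=2\cdot1_Z$ be the uniform probability density on $Z$, and put $t_n=\int_{\{\tau>n\}}\chi$.

\begin{lemma}\label{l:tail}
We have $t_n\asymp(n+1)^{-\beta}$ for $n\ge0$.
\end{lemma}

\begin{proof}
Choose $(\omega,x)$ at random with density $\chi$. Then $U=-\log_2(1-2x)$ is independent of $\omega$ and exceeds $t\ge0$ with probability $2^{-t}$. Let $\mathbf b$ and $\Lambda$ be the functions of $\omega$ from the proof of Lemma \ref{l:partition}, so that $\tau=|\mathbf b|+1+\lfloor\Lambda U\rfloor$ almost surely. Since $\Lambda\ge\ell_{\min}^{|\mathbf b|}$, there is a constant $C_0$ with $|\mathbf b|+1\le C_0\Lambda$. Thus
\begin{equation}\label{q:sandwich}
\Lambda U<\tau\le\Lambda(U+C_0).
\end{equation}
Put $G(t)=\mathbb P(\Lambda>t)$, which is positive for all $t$, and $r=\max_gr_g$. Conditioning on $\omega_1$ shows that
\[
t^\beta G(t)=\sum_{b\in\Sigma_B}p_b\ell_b^{\,\beta}\cdot(t/\ell_b)^\beta G(t/\ell_b),\qquad t\ge r .
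\]
By \eqref{q:beta} the right hand side is a convex combination. On $[r/\ell_{\max},r]$ the function $t^\beta G(t)$ lies between two positive constants. By induction on $i$, the same bounds hold on $[r/\ell_{\max},r\ell_{\min}^{\,i}]$ for every $i$. Hence $G(t)\gtrsim t^{-\beta}$ for $t\ge1$ and $G(t)\lesssim t^{-\beta}$ for all $t>0$. For $n\ge1$, \eqref{q:sandwich} now gives
\[
n^{-\beta}\lesssim\tfrac12G(n)\le t_n\le\mathbb E\,G\Big(\frac n{U+C_0}\Big)\lesssim n^{-\beta}\,\mathbb E\big[(U+C_0)^\beta\big]\lesssim n^{-\beta}.\qedhere
\]
\end{proof}

\subsection{Estimates on densities}
Split $\cL=\cR+\cQ$ into the part that makes an entry and the part that does not:
\[
\cR\phi=\cL(1_E\phi),\qquad \cQ\phi=\cL(1_{X\setminus E}\phi).
\]
Then $\cQ^n\phi=\cL^n(1_{\{\tau>n\}}\phi)$, and so
\begin{equation}\label{q:Q}
\int_{\{\tau>j\}}\cQ^n\phi=\int_{\{\tau>n+j\}}\phi,\qquad j,n\ge0 .
\end{equation}

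Fix $\alpha\in(0,1)$. Let $\cC_K$ be the convex cone of functions $\eta\ge0$ that vanish outside $Z$ and satisfy
\[
\eta(z)\le e^{Kd(z,z')^\alpha}\eta(z')\qquad\text{for all }z,z'\in Z .
\]
Since $d\le1$ on $Z$, every $\eta\in\cC_K$ satisfies
\begin{equation}\label{q:flat}
e^{-K}\chi\int\eta\ \le\ \eta\ \le\ e^K\chi\int\eta,
\qquad\text{and hence}\qquad
\int_{\{\tau>n\}}\eta\ \asymp\ (n+1)^{-\beta}\int\eta .
\end{equation}
By \eqref{q:flat} and the Arzel\`a-Ascoli Theorem, $\cC_K$ is closed in $L^1(m)$.

From now on $K$ is any number with $K\ge2^{-\alpha}(K+1)+2$. All large $K$ qualify. For $P\in\cP$, in the notation of Lemma \ref{l:partition}, put
\begin{equation}\label{q:LP}
\cL_P\phi=\cL^{\tau_P}(1_P\phi),\qquad\text{so that}\qquad \cL_P\phi(\omega,x)=p_{\mathbf w}\,D\psi(x)\,\phi(\Psi_P(\omega,x))
\end{equation}
on $Z$, and $\cL_P\phi=0$ elsewhere. Following \cite{KL}, call a non-negative $\phi\in L^1(m)$ \emph{regular} if $\cL_P\phi\in\cC_K$ for every $P\in\cP$. The regular functions form a closed convex cone in $L^1(m)$.

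\begin{lemma}\label{l:cone}
Put $c=e^{-K}/(K+1)$.
\begin{itemize}
\item[(i)] Every function in $\cC_{K+1}$ is regular.
\item[(ii)] If $\phi$ is regular, then $\cR\phi\in\cC_K$, and $\cQ\phi$ and $\cL\phi$ are regular.
\item[(iii)] If $\eta\in\cC_K$ and $0\le a\le c\int\eta$, then $\eta-a\chi$ is regular and $\eta-a\chi\ge c\chi\int\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\eta\in\cC_{K+1}$. If $P$ is disjoint from $Z$, then $\cL_P\eta=0$. Otherwise $P\subseteq Z$, and \eqref{q:LP} and Lemma \ref{l:partition}(ii) give $\cL_P\eta\in\cC_{2^{-\alpha}(K+1)+2}\subseteq\cC_K$.

(ii) The function $\cR\phi$ is the sum of the $\cL_P\phi$ with $\tau_P=1$, so it lies in $\cC_K$. By Lemma \ref{l:partition}(iii), $\cL_P\cQ\phi$ is the sum of the $\cL_{P'}\phi$ with $\tau_{P'}\ge2$ and $F(P')=P$. So $\cQ\phi$ is regular, and by (i) so is $\cL\phi=\cR\phi+\cQ\phi$.

(iii) We may assume $\eta\ne0$. By \eqref{q:flat} we have $\eta\ge(K+1)c\chi\int\eta$. This gives the lower bound, and it shows that $\eta\ge(K+1)2a$ on $Z$. For $y\ge(K+1)2a$ we have $\frac1{y-2a}\le\frac{K+1}K\cdot\frac1y$. Integrating this between $\eta(z)$ and $\eta(z')$ gives $\eta-a\chi\in\cC_{K+1}$, and (i) applies.
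\end{proof}

\section{A coupling for the random map}\label{sec4}

Throughout this section $\theta<1$, that is, $\beta>1$.

\subsection{Loss of memory}

\begin{prop}\label{p:memory}
Let $s\in\{\beta-1,\beta\}$ and $M>0$. Suppose that $\phi$ and $\phi'$ are regular, that $\int\phi=\int\phi'$, and that
\[
\int_{\{\tau>n\}}(\phi+\phi')\le M(n+1)^{-s}\qquad\text{for all }n\ge0 .
\]
Then $\|\cL^n(\phi-\phi')\|\le CM(n+1)^{-s}$ for all $n\ge0$, where $C$ depends only on the system, $\alpha$ and $K$.
\end{prop}

\begin{proof}
By scaling we may take $M=1$. We push both functions forward, and at each step we remove the same multiple of $\chi$ from both. Put $\xi_0=\phi$ and $\xi_0'=\phi'$. For $n\ge1$ let
\[
u_n=\int_E\xi_{n-1},\qquad u_n'=\int_E\xi'_{n-1},\qquad a_n=c\min\{u_n,u_n'\},
\]
and
\begin{equation}\label{q:xi}
\xi_n=\cL\xi_{n-1}-a_n\chi=\cQ\xi_{n-1}+(\cR\xi_{n-1}-a_n\chi),
\end{equation}
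and define $\xi_n'$ in the same way. Since $\int\cR\xi_{n-1}=u_n$, Lemma \ref{l:cone} shows by induction that $\xi_n$ and $\xi_n'$ are regular, and in particular non-negative. Their difference is $\cL^n(\phi-\phi')$. They have the same integral $A_n$, with $A_0\le1$ and $A_n=A_{n-1}-a_n$. So $\|\cL^n(\phi-\phi')\|\le2A_n$, and it suffices to bound the non-increasing sequence $(A_n)$. Put $S_n=A_0+\dots+A_{n-1}$.

\smallskip
\emph{Step 1: a recursive inequality.} By Lemma \ref{l:cone}(iii) we have $\xi_n\ge cu_n\chi$. Therefore
\begin{equation}\label{q:harnack}
u_{n+1}\ge\kappa u_n,\qquad\text{where }\kappa=c\int_E\chi\in(0,1).
\end{equation}
Here $\kappa>0$ because $E\cap Z$ contains the elements of $\cP$ in $Z$ whose word is a single good letter. In the other direction, \eqref{q:xi} and \eqref{q:flat} give $\xi_n\le\cQ\xi_{n-1}+e^Ku_n\chi$. We iterate this and integrate, using \eqref{q:Q}, to get
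\begin{equation}\label{q:mass}
A_n\le n^{-s}+e^K\sum_{j=0}^{n-1}t_j\,u_{n-j},\qquad n\ge1 .
\end{equation}
As $\beta>1$, Lemma \ref{l:tail} provides a $J\ge1$ with $e^K\sum_{j\ge J}t_j\le\frac12$. Let $1\le k\le n$. Each index $j$ in \eqref{q:mass} falls under at least one of three cases.
\begin{itemize}
\item[--] If $j<J$, then $t_j\le1$, and $u_{n-j}\le\kappa^{-J}u_n$ by \eqref{q:harnack}.
\item[--] If $J\le j<k$, then $u_{n-j}\le A_{n-j-1}\le A_{n-k}$.
\item[--] If $j\ge k$, then $t_j\le t_k$, and the numbers $u_{n-j}\le A_{n-j-1}$ add up to at most $S_n$.
\end{itemize}
Hence
\[
A_n\le n^{-s}+e^KJ\kappa^{-J}u_n+\tfrac12A_{n-k}+e^Kt_kS_n .
\]
The same holds with $u_n'$ in place of $u_n$. So we may replace $u_n$ by $\min\{u_n,u_n'\}=a_n/c$, which is at most $(A_{n-k}-A_n)/c$. With $C_1=e^KJ\kappa^{-J}/c$ and $q=(C_1+\frac12)/(C_1+1)<1$, rearranging gives
\begin{equation}\label{q:recursion}
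A_n\le qA_{n-k}+n^{-s}+e^Kt_kS_n,\qquad1\le k\le n .
\end{equation}

\smallskip
\emph{Step 2: solving it.} Choose $\delta\in(0,1)$ so small that $q'=q(1-\delta)^{-\beta}<1$. For $n\ge1/\delta$ take $k=\lfloor\delta n\rfloor$. Then $k\ge\delta n/2$ and $n-k\ge(1-\delta)n$, so \eqref{q:recursion} and Lemma \ref{l:tail} give
\[
n^\beta A_n\le q'(n-k)^\beta A_{n-k}+C_2(n^{\beta-s}+S_n)
\]
for some constant $C_2$. For $n<1/\delta$ we have $n^\beta A_n\le\delta^{-\beta}$. The sequence $n^{\beta-s}+S_n$ is non-decreasing and at least $1$. By induction, with $C_3=\max\{\delta^{-\beta},C_2/(1-q')\}$,
\[
n^\beta A_n\le C_3(n^{\beta-s}+S_n),\qquad n\ge1 .
\]
If $s=\beta-1$, the result follows from $S_n\le n$. If $s=\beta$, then
\[
1+S_{n+1}=1+S_n+A_n\le(1+S_n)(1+C_3n^{-\beta}).
\]
Hence $1+S_n\le2\prod_{i\ge1}(1+C_3i^{-\beta})<\infty$, and the result follows again.
\end{proof}

\subsection{The acs probability measure}
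Put $\chi_n=\cL^n\chi$. The functions $\chi$ and $\cL\chi=\cR\chi+\cQ\chi$ are regular probability densities. By \eqref{q:Q} and \eqref{q:flat}, their integrals over $\{\tau>n\}$ are $O((n+1)^{-\beta})$. Proposition \ref{p:memory} with $s=\beta$ gives
\begin{equation}\label{q:increments}
\|\chi_n-\chi_{n-1}\|\lesssim n^{-\beta},\qquad n\ge1 .
\end{equation}
This is summable, so $\chi_n$ converges in $L^1(m)$ to a probability density $\rho$ with $\cL\rho=\rho$, and
\begin{equation}\label{q:limit}
\|\chi_n-\rho\|\lesssim n^{1-\beta},\qquad n\ge1 .
\end{equation}
Like every $\chi_n$, the limit depends only on $x$ and is regular for all the allowed $\alpha$ and $K$. Let $\mu$ be the acs probability measure with density $\rho$, and put $\nu=\mathbb P\times\mu$.

\begin{lemma}\label{l:rho}
The density $\rho$ is bounded away from zero. Moreover, $\nu(\tau=n)\asymp n^{-\beta}$ for $n\ge1$, and $\nu(\tau>n)\asymp(n+1)^{1-\beta}$ for $n\ge0$.
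\end{lemma}

\begin{proof}
The function $\cR\rho$ lies in $\cC_K$, and its integral $\nu(E)$ is positive by \eqref{q:positive}. So $\rho\ge\cR\rho\gtrsim\chi$ by \eqref{q:flat}. The left branch of a good map $T_g$ sends $(0,\frac12)$ onto $(0,1)$ with derivative at most $2r_g$. Hence $\rho=\cL\rho\gtrsim\cL\chi\ge p_g/r_g$ almost everywhere.

Next, integrate $\rho-\cQ\rho=\cR\rho$ over $\{\tau>n\}$. By \eqref{q:Q} and \eqref{q:flat},
\[
\nu(\tau=n+1)=\int_{\{\tau>n\}}\cR\rho\asymp(n+1)^{-\beta}.
\]
The last claim follows by summation, since $\tau<\infty$ almost everywhere.
\end{proof}

Suppose that $h\in\cH_\alpha$ has H\"older constant $C_h$ and that $h\ge1$. Then $\log h$ also has H\"older constant at most $C_h$. By \eqref{q:LP} and Lemma \ref{l:partition}(ii), the function $\cL_P(h\rho)$ equals $(h\circ\Psi_P)\,\cL_P\rho$ on $Z$ and lies in $\cC_{K+C_h}$. Thus
\begin{equation}\label{q:hrho}
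\text{if $h\in\cH_\alpha$ and $h\ge1$, then $h\rho$ is regular for all large $K$.}
\end{equation}

\begin{lemma}\label{l:converge}
For each $h\in\cH$ we have $\big\|\cL^n(h\rho)-\rho\int h\,d\nu\big\|\lesssim(n+1)^{1-\beta}$.
\end{lemma}

\begin{proof}
Adding a constant to $h$ does not change the left hand side, so assume $h\ge1$. Apply Proposition \ref{p:memory} with $s=\beta-1$ to $h\rho$ and $\rho\int h\,d\nu$. Its hypotheses hold by \eqref{q:hrho}, Lemma \ref{l:rho} and the boundedness of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:acs}]
Only uniqueness and mixing remain. Since $\cH$ is dense in $L^1(\nu)$ and $\rho>0$, the functions $h\rho$ with $h\in\cH$ are dense in $L^1(m)$. As $\cL$ does not increase norms, Lemma \ref{l:converge} gives
\[
\cL^n\phi\to\rho\int\phi\quad\text{in }L^1(m),\qquad\text{for every }\phi\in L^1(m).
\]
Taking for $\phi$ the density of an acs probability measure gives $\phi=\rho$. Taking $\phi=1_A\rho$ gives $\nu(A\cap F^{-n}A')\to\nu(A)\nu(A')$ for all Borel sets $A,A'\subseteq X$.
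\end{proof}

\subsection{Decay of correlations}
The measures $\nu$ and $m$ are equivalent, so $L^\infty(\nu)=L^\infty(m)$. By duality,
\begin{equation}\label{q:cor}
Cor_n(f,h)=\int f\cdot\Big(\cL^n(h\rho)-\rho\int h\,d\nu\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Combine \eqref{q:cor} with Lemma \ref{l:converge}.
\end{proof}

For the lower bound we need the leading term of $\chi_n-\rho$. For $n\ge1$ put
\[
\varepsilon_n=n^{-\beta}\sum_{k=1}^nk^{1-\beta}.
\]
Then $\varepsilon_n\ge\max\{n^{-\beta},n^{2-2\beta}\}$. Also $\varepsilon_n=o(n^{1-\beta})$, because $k^{1-\beta}\to0$.

\begin{lemma}\label{l:expansion}
We have $\big\|\chi_n-\rho-\nu(\tau>n)\rho+\cQ^n\rho\big\|\lesssim\varepsilon_n$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $\eta_k=\cR\cQ^{k-1}\rho$. Then $\eta_k\in\cC_K$ by Lemma \ref{l:cone}(ii), and $\int\eta_k=\nu(\tau=k)\lesssim k^{-\beta}$. Splitting according to the time of the first entry gives
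\begin{equation}\label{q:firstentry}
\rho=\cL^n\rho=\cQ^n\rho+\sum_{k=1}^n\cL^{n-k}\eta_k .
\end{equation}
By \eqref{q:flat}, Proposition \ref{p:memory} applies to $\eta_k$ and $\nu(\tau=k)\chi$ with $s=\beta$ and $M\lesssim k^{-\beta}$. Using it at time $n-k$, and then \eqref{q:increments} to pass from $\chi_{n-k}$ to $\chi_n$, we find
\[
\big\|\cL^{n-k}\eta_k-\nu(\tau=k)\chi_n\big\|\lesssim k^{-\beta}\sum_{i=n-k+1}^ni^{-\beta}\lesssim
\begin{cases}
n^{-\beta}k^{1-\beta},&1\le k\le n/2,\\
n^{-\beta}(n-k+1)^{1-\beta},&n/2<k\le n .
\end{cases}
\]
Summing over $k$ and using \eqref{q:firstentry} yields
\[
\big\|\rho-\cQ^n\rho-\chi_n+\nu(\tau>n)\chi_n\big\|\lesssim\varepsilon_n .
\]
Finally, $\nu(\tau>n)\|\chi_n-\rho\|\lesssim n^{2-2\beta}\le\varepsilon_n$ by Lemma \ref{l:rho} and \eqref{q:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Choose $N\ge1$ with $2^{-N-1}\le1-a$. Then $\tau\le N$ almost everywhere on $\Sigma^{\mathbb N}\times(\frac12,a)$, so $f$ and $h$ vanish almost everywhere on $\{\tau>N\}$. Write $h=h_1-h_2$ with $h_1,h_2\in\cH_\alpha$ and $h_1,h_2\ge1$. Then $h\rho=\phi_1-\phi_2$, where $\phi_i=1_{\{\tau\le N\}}h_i\rho$.

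The set $\{\tau\le N\}$ is a union of elements of $\cP$, so by \eqref{q:hrho} each $\phi_i$ is regular for large $K$. Its integral over $\{\tau>n\}$ is zero for $n\ge N$. Proposition \ref{p:memory} with $s=\beta$, applied to $\phi_i$ and $\chi\int\phi_i$ for $i=1,2$, gives
\begin{equation}\label{q:fast}
\Big\|\cL^n(h\rho)-\chi_n\int h\,d\nu\Big\|\lesssim n^{-\beta}.
\end{equation}
Moreover, by \eqref{q:Q} and Lemma \ref{l:rho},
\[
\Big|\int f\cdot\cQ^n\rho\Big|\le\|f\|_\infty\int_{\{\tau\le N\}}\cQ^n\rho=\|f\|_\infty\,\nu(n<\tau\le n+N)\lesssim n^{-\beta}.
\]
Inserting these two estimates and Lemma \ref{l:expansion} into \eqref{q:cor}, we obtain
\begin{equation}\label{q:asymp}
Cor_n(f,h)=\nu(\tau>n)\int f\,d\nu\int h\,d\nu+O(\varepsilon_n).
\end{equation}
Since $\nu(\tau>n)\asymp n^{1-\beta}$ and $\varepsilon_n=o(n^{1-\beta})$, the theorem follows.
\end{proof}

\section{Further results and final remarks}\label{sec5}

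Suppose that $\theta<1$, and that $h\in\cH$ vanishes outside $\Sigma^{\mathbb N}\times(\frac12,a)$ for some $a<1$ and satisfies $\int h\,d\nu=0$. Then \eqref{q:cor} and \eqref{q:fast} give $|Cor_n(f,h)|=O(n^{-\beta})$ for every $f\in L^\infty(\nu)$. This contains \cite[Theorem 5.1]{KZ}. We have not considered the central limit theorems in the last section of that article.

\medskip
If all bad maps have the same order $\ell_b$, then $\gamma_2=1-\beta=\gamma_1$. In general the three exponents can differ. Take two bad maps of orders $2$ and $4$, chosen with probabilities $\frac18$ and $\frac1{32}$. Then $\beta=2$, while $\gamma_1=\log_4\frac38\approx-0.71$ and $\gamma_2=-\frac32$. Here the hypothesis $\gamma_2>2\gamma_1$ of \cite[Theorem 1.4]{KZ} fails. Theorems \ref{t:upper} and \ref{t:lower} show that the rate of decay is exactly $1/n$.

\medskip
Finally, Section \ref{sec4} uses little of the formulas \eqref{q:maps}. Proposition \ref{p:memory} needs only a partition as in Lemma \ref{l:partition}, the bound $t_n\lesssim(n+1)^{-\beta}$ with $\beta>1$, and $m(E\cap Z)>0$. These are the facts one would have to check to carry the coupling over to other good and bad maps.

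\end{document}
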